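\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cV{\mathcal V}
\DeclareMathOperator{\gap}{gap}

\title{Large-time behavior of solutions of parabolic equations on the
real line: the maximal $\omega$-limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which functions can be locally uniform limit profiles, as
$t\to\infty$, of bounded solutions of $u_t=u_{xx}+f(u)$ on the real line.
The function $f$ is of class $C^1$ and has nondegenerate zeros. Given any
homoclinic or heteroclinic loop of the stationary equation, we prove that
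the set of \emph{all} entire solutions enclosed by the loop is the
$\omega$-limit set of a single solution, and that the flow on this set is
topologically mixing. For dissipative $f$ we obtain the complete list of
maximal $\omega$-limit sets, hence of all possible limit profiles. The
same behavior occurs for initial data converging to an unstable constant
at $\pm\infty$, a class in which nonoscillatory solutions are known to be
quasiconvergent. For the Allen--Cahn equation it is generic in that class:
the $\omega$-limit set of a typical solution is the whole global attractor.
\end{abstract}

\noindent\emph{Key words}: parabolic equations on $\R$, limit profiles,
entire solutions, topological mixing, zero number

\tableofcontents

\section{Introduction and main results}

This paper is about bounded solutions of the initial value problem
\begin{align}
u_t&=u_{xx}+f(u), && x\in\R,\ t>0,\label{eq}\\
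u(x,0)&=u_0(x), && x\in\R,\label{ic}
\end{align}
with $u_0$ bounded and continuous. We always assume:
\begin{description}
\item[(ND)] $f\in C^1(\R)$, and $f'(\gamma)\ne0$ whenever $f(\gamma)=0$.
\end{description}
We write $u(t)=u(\cdot,t)=S_tu_0$. The shapes that a bounded solution takes
on bounded intervals at large times make up its set of \emph{limit profiles},
\[
\omega(u)=\{\vp:\ u(t_j)\to\vp\text{ in }L^\infty_{loc}(\R)
\text{ for some }t_j\to\infty\}.
\]
Each limit profile is the value at $t=0$ of an \emph{entire solution}, one
defined for all $t\in\R$, whose orbit stays in $\omega(u)$. For a compact
interval $J$, put
\[
\cA(J)=\{U(0):\ U\text{ is an entire solution of \eqref{eq} with values in }J\}.
\]
This set is compact in $L^\infty_{loc}(\R)$, and by backward uniqueness
$S_t$ is a flow on it.

On a bounded interval with separated boundary conditions, every bounded
solution converges to a steady state \cite{Ze,Ma}. Much of the theory on
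$\R$ is concerned with how much of this survives. Gallay and
Slijep\v cevi\'c \cite{GS1,GS2} showed that a bounded solution spends most
of its time near steady states; in particular, $\omega(u)$ contains one.
The solution is called \emph{quasiconvergent} if $\omega(u)$ contains
nothing else. This is known for nonnegative localized data \cite{DM,MP} and
for other classes surveyed in \cite{P3}. Pauthier and Pol\'a\v cik
\cite{PP1,PP2,PP3} proved it for all data in
\[
\cV=\{\vp\in C(\R):\ \vp(-\infty),\ \vp(\infty)\text{ exist and are finite}\},
\]
with one exception: both limits equal the same unstable zero of $f$, and
$u(t)$ has infinitely many critical points for all $t>0$. In the other
direction, the coarsening analysis of Eckmann and Rougemont \cite{ER}
indicated that quasiconvergence can fail, and Pol\'a\v cik \cite{P1,P2}
proved that it does, also in $\cV$.

These examples show that some nonstationary limit profiles exist. They
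leave open which entire solutions can occur, how large $\omega(u)$ can be,
and whether the dynamics in $\omega(u)$ is at least limited to steady states
and connections between them. We answer these questions here.

Let $F$ be a primitive of $f$. We call $J=[p,q]$, $p<q$, \emph{balanced} if
\[
F(p)=F(q)=\max_JF\qquad\text{and}\qquad f(p)f(q)=0.
\]
If in addition $F<F(p)$ in $(p,q)$, we call $J$ a \emph{loop interval}.
Loop intervals are the projections on the $u$-axis of the homoclinic and
heteroclinic loops of $u_{xx}+f(u)=0$. For such $J$, the set $\cA(J)$
consists of the entire solutions whose curves $x\mapsto(U,U_x)$ lie on or
inside the loop (Lemma \ref{le:modica}). One statement below also uses
dissipativity:
\begin{description}
\item[(D)] $sf(s)<0$ for all large $|s|$.
\end{description}

\begin{theorem}\label{thm:1}
Assume \emph{(ND)}.
\begin{itemize}
\item[(i)] For every balanced interval $J$ there is a bounded solution of
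\eqref{eq} with $\omega(u)=\cA(J)$.
\item[(ii)] If \emph{(D)} holds and $u$ is any bounded solution, then either
$\omega(u)$ is a single constant or $\omega(u)\subset\cA(J)$ for some
balanced interval $J$.
\end{itemize}
\end{theorem}

Thus, under (D), a function other than a constant steady state is a limit
profile of some bounded solution if and only if it belongs to $\cA(J)$ for a
balanced $J$. The maximal $\omega$-limit sets are the sets $\cA(J)$ with $J$
maximal, and the zeros of $f$ lying in no balanced interval.

The next theorem describes the dynamics inside these sets. The set
$\alpha(U)$ is defined like $\omega(U)$, with $t_j\to-\infty$.

\begin{theorem}\label{thm:2}
Assume \emph{(ND)} and let $J$ be a loop interval. The flow on $\cA(J)$ is
topologically mixing: if $O_1,O_2\subset\cA(J)$ are nonempty and open, then
$S_tO_1\cap O_2\ne\emptyset$ for all large $t$. Consequently,
$\alpha(U)=\omega(U)=\cA(J)$ for $U(0)$ in a residual subset of $\cA(J)$.
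\end{theorem}

Our last theorem concerns the case excluded in \cite{PP3}. Under (D), every
unstable zero $\beta$ of $f$ lies in a loop interval of the kind considered.

\begin{theorem}\label{thm:3}
Assume \emph{(ND)}. Let $J$ be a loop interval whose interior contains
exactly one zero $\beta$ of $f$, and let
$\cV_\beta=\{u_0\in C(\R;J):u_0(\pm\infty)=\beta\}$, with the supremum norm.
\begin{itemize}
\item[(i)] Arbitrarily close to the constant $\beta$ there is
$u_0\in\cV_\beta$ whose solution is bounded and satisfies $\omega(u)=\cA(J)$.
\item[(ii)] If both endpoints of $J$ are zeros of $f$, then
$\omega(u)=\cA(J)$ for all $u_0$ in a residual subset of $\cV_\beta$.
\end{itemize}
\end{theorem}

\begin{remark}
(i) For the Allen--Cahn equation, $f(u)=u-u^3$, the set $\cA([-1,1])$ is the
global attractor. So for generic $u_0$ with $|u_0|\le1$ and
$u_0(\pm\infty)=0$, every bounded entire solution appears in $\omega(u)$.
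This includes all periodic steady states, all traveling fronts between $0$
and $\pm1$, and the infinite-dimensional family of \cite{HN}. By
\cite{GS1,GS2}, the visits to nonstationary profiles take up a vanishing
fraction of the time.

(ii) We do not determine which proper subsets of $\cA(J)$ are $\omega$-limit
sets. Without (D), a periodic steady state need not be enclosed by a loop,
and we make no claim about the dynamics in such regions.
\end{remark}

The proofs rest on a density result (Proposition \ref{pr:dense}): every
element of $\cA(J)$, however oscillatory, is a limit of entire solutions that
split into finitely many standing waves or ground states as $t\to-\infty$.
We obtain it by interpolating the given solution with solutions that start
from step functions. This is a nonlinear version of the principal
representations in Markov's moment problem \cite{KN}, with the zero number
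replacing the Chebyshev property. Step functions with one jump are a familiar
source of steepest entire solutions \cite{DGM}. Multilayer entire solutions
of the Allen--Cahn equation were constructed by del Pino and Gkikas
\cite{dPG}. For positive solutions of the Fisher--KPP equation, the density of
finite superpositions of traveling fronts was recently proved by Guo, Wang
and Zhou \cite{GWZ}.

We then show that a solution can be steered onto such an entire solution by
changing its initial datum far away (Proposition \ref{pr:glue}). The
coordinates and the spectral gap used in this step come from the theory of
slowly moving layers and pulses \cite{CP,FH,ER,ZM}, but we need no expansion
of the interaction forces. Placing successive targets at ever larger
distances is an idea also found in \cite{ER,P1} and, for rescaled solutions
of the heat equation, in \cite{VZ,CDW}.

Section \ref{s:key} states the two propositions, and Section \ref{s:pre}
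collects preliminary material. The propositions are proved in Sections
\ref{s:approx} and \ref{s:near}, and the theorems in Section \ref{s:proofs}.

Except in the proof of Theorem \ref{thm:1}(ii), a balanced interval $J=[p,q]$
is fixed. Replacing $u$ by $-u$ if necessary, we take $f(p)=0$; then
$f(q)\ge0$. If $f(q)=0$, we set $\bar q=q$. After changing $f$ outside a
neighborhood of $J$, we may add the following standing hypothesis:
\begin{description}
\item[(MF)] $f$ has a global Lipschitz constant $M$. If $f(q)>0$, there is
$\bar q>q$ with $f>0$ on $[q,\bar q)$ and $f(\bar q)=0$.
\end{description}
This does not affect $\cA(J)$. In Section \ref{s:proofs} we check that the
solutions constructed solve the original equation.

\section{Loops and multiwaves}\label{s:key}

\subsection{Steady states and their concatenations}

The finitely many maximum points of $F$ in a balanced interval cut it into
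loop intervals. In this section and in Sections \ref{s:approx} and
\ref{s:near}, $J$ denotes one of these, normalized so that $J=[0,q]$ and
$F(0)=0$. Then $f(0)=0>f'(0)$, and one of two cases occurs.
\begin{description}
\item[(A1)] $f(q)>0$. There is an even steady state $\Phi$ with $\Phi(0)=q$
and $\Phi(\pm\infty)=0$, the ground state.
\item[(A2)] $f(q)=0>f'(q)$, and $\bar q=q$. There is an increasing steady
state $\Phi^+$ with limits $0$ and $q$. We put $\Phi^-(x)=\Phi^+(-x)$.
\end{description}
We call $\Phi$, or $\Phi^\pm$, the \emph{waves}.

We write $\|\cdot\|$ for the supremum norm, $|\cdot|$ for the maximum norm in
$\R^k$, and $\langle\cdot,\cdot\rangle$ for the $L^2(\R)$ pairing. If
$f(\gamma)=0>f'(\gamma)$, the basin
\[
\cB(\gamma)=\{\vp\in\cV:\|S_t\vp-\gamma\|\to0\text{ as }t\to\infty\}
\]
is open in $(\cV,\|\cdot\|)$, and an entire solution that stays uniformly
close to $\gamma$ for all large negative $t$ equals $\gamma$. With $G_t$ the
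heat kernel, the comparison principle gives
\begin{equation}\label{local}
(S_t\vp-S_t\tilde\vp)_+\le e^{Mt}\,G_t*(\vp-\tilde\vp)_+ .
\end{equation}

A list $g_1,\dots,g_n\in\cV$ is \emph{matching} if
$g_i(\infty)=g_{i+1}(-\infty)$ for $i<n$. For $a\in\R^n$ with
$a_1<\dots<a_n$, let $\gap(a)=\min_i(a_{i+1}-a_i)$, with $\gap(a)=\infty$ if
$n=1$. The \emph{cell} $I_i$ is the set of points closer to $a_i$ than to the
other $a_j$. Fix a smooth even probability density $\rho$ supported in
$[-1,1]$ and define the \emph{concatenation}
\[
[g_1,\dots,g_n]_a=\sum_{i=1}^n(\rho*\mathbf 1_{I_i})\,g_i(\cdot-a_i).
\]
By \eqref{local}, matching lists satisfy
\begin{equation}\label{dec}
\big\|S_t[g_1,\dots,g_n]_a-[S_tg_1,\dots,S_tg_n]_a\big\|\to0
\quad\text{as }\gap(a)\to\infty,
\end{equation}
uniformly for bounded $t$ and for $g_i$ in compact subsets of $\cV$.

A \emph{type} is a matching list $\Phi_1,\dots,\Phi_n$ of waves, $n\ge1$. Given
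a type, we write $\Gamma_a=[\Phi_1,\dots,\Phi_n]_a$. A \emph{multiwave} is an
entire solution $V$ with values in $[0,\bar q]$ such that, for some type and
some continuous $a(t)$,
\begin{equation}\label{multi}
\gap(a(t))\to\infty,\qquad \|V(t)-\Gamma_{a(t)}\|\to0
\end{equation}
as $t\to-\infty$. Any limit of $V(\cdot+x_j,\cdot)$ with $x_j\to\infty$ is
uniformly close to $\Phi_n(\infty)$ in the distant past, so it equals this
constant. The same holds at $-\infty$. Hence $V(t)\in\cV$.

\subsection{Two key results on multiwaves}

\begin{proposition}\label{pr:dense}
The functions $V(0)$, where $V$ is a multiwave with $\alpha(V)=\{0\}$ and
$V(0)\in\cB(0)$, form a dense subset of $\cA(J)$.
\end{proposition}

A \emph{seed} of a wave $\Phi_i$ is a continuous family $g_\theta\in\cV$,
$\theta\in[-1,1]$, with limits at $\pm\infty$ independent of $\theta$, such
that $\|S_tg_0-\Phi_i\|\to0$ as $t\to\infty$. In case (A2) we require
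$g_\theta=g_0$. In case (A1) we require that $g_\theta$ be even and that
$\theta(g_\theta-g_0)\ge0$, $g_\theta\ne g_0$, for $\theta\ne0$.

If a multiwave has $\alpha(V)=\{\gamma\}$ with $\gamma$ constant, then for
some $m$ the positions $a_1(t),\dots,a_m(t)$ tend to $-\infty$ as
$t\to-\infty$, and the others to $+\infty$. We then write
$\hat a=(a_1,\dots,a_m,0,a_{m+1},\dots,a_n)$.

\begin{proposition}\label{pr:glue}
Let $V$ be a multiwave of type $\Phi_1,\dots,\Phi_n$ with
$\alpha(V)=\{\gamma\}$, $\gamma$ constant. Let $\eta\in\cB(\gamma)$, and let
$g^i$ be seeds of $\Phi_i$ such that the list in \eqref{fam} is matching. Let
$\vp_{a,\theta}\in\cV$ be defined and continuous for $\gap(\hat a)$ large and
$\theta\in[-1,1]^n$, and suppose that
\begin{equation}\label{fam}
\sup_\theta\big\|\vp_{a,\theta}-[g^1_{\theta_1},\dots,g^m_{\theta_m},\eta,
g^{m+1}_{\theta_{m+1}},\dots,g^n_{\theta_n}]_{\hat a}\big\|\to0
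\end{equation}
as $\gap(\hat a)\to\infty$. Then one can choose $(a^T,\theta^T)$ for all large
$T$ so that
\[
\gap(\hat a^T)\to\infty,\qquad \|S_T\vp_{a^T,\theta^T}-V(0)\|\to0
\qquad(T\to\infty).
\]
\end{proposition}

\section{Preliminaries}\label{s:pre}

\subsection{Zero number}

The difference $v$ of two bounded solutions solves a linear equation
$v_t=v_{xx}+c(x,t)v$ with $c$ bounded. The following facts are classical
\cite{An,Ch}.

\begin{lemma}\label{le:zero}
If $v(0)\not\equiv0$, then for $t>0$ the zeros of $v(t)$ are isolated. Their
number is nonincreasing in $t$, does not exceed the number of sign changes of
$v(0)$, and, if finite, drops whenever there is a multiple zero.
\end{lemma}

Suppose that $v(0)$ is piecewise continuous with $k$ sign changes and that
$v(T)$ has $k$ zeros. Then for $0<t\le T$ there are exactly $k$ zeros, they are
simple, and they move continuously. So $v(T)$ has the same sequence of signs
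as $v(0)$.

\subsection{Entire solutions and their ranges}

By parabolic estimates, space-time translates of a uniformly bounded family of
solutions, with time shifts tending to infinity, converge along a subsequence
to an entire solution. The convergence is locally uniform together with first
derivatives. We use this without comment. The next two lemmas do not need (MF).
The first is a version of Modica's estimate \cite{Mo}; see \cite{BG} for
parabolic equations.

\begin{lemma}\label{le:modica}
Let $U$ be an entire solution with values in $[m_-,m_+]$, and let
$c=\max_{[m_-,m_+]}F$. Then $\frac12U_x^2+F(U)\le c$. If $F(U)=c$ at some
point, then $U$ is a steady state.
\end{lemma}

\begin{proof}
The function $H=\frac12U_x^2+F(U)$ lies in $W^{2,1}_{s,loc}$ for all
$s<\infty$ and satisfies $H_x=U_xU_t$. Where $U_x\ne0$,
\[
H_t-H_{xx}=\frac{f(U)-U_{xx}}{U_x}\,H_x .
\]
Suppose $\sup H>c$. Passing to a limit of translates, we may assume that the
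supremum is attained at $(0,0)$. At every maximum point
$U_x^2\ge2(\sup H-c)$. By the strong maximum principle $H(\cdot,0)$ is
constant, so $U(\cdot,0)$ is unbounded, a contradiction.

Now let $s=U(0,0)$ and $F(s)=c$. If $f(s)=0$, the estimate gives
$|U_x|\le C|U-s|$, so $U\equiv s$. Otherwise $s$ is an endpoint, say $s=m_+$
with $f(s)>0$. Changing $f$ far from $[m_-,m_+]$, we may assume that the steady
state $\phi$ with $\phi(0)=s$, $\phi'(0)=0$ is bounded. For small $|x|$, the
estimate gives
\[
\int_{U(x,0)}^s\frac{d\sigma}{\sqrt{2(c-F(\sigma))}}\le|x|,
\]
that is, $U(x,0)\ge\phi(x)$. If $U\not\equiv\phi$, the zero $x=0$ of
$U(0)-\phi$ is isolated. Strong comparison on a short interval then gives
$U(0,t)>m_+$ for small $t>0$, which is impossible.
\end{proof}

The second lemma is the invasion argument of \cite{AW}.

\begin{lemma}\label{le:inv}
Let $m<\gamma$, $f(m)\ge0$, $f(\gamma)=0$, and $F<F(\gamma)$ on $[m,\gamma)$.
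There are $\e,\ell>0$ such that, if a bounded solution has $u_0\ge m$ on $\R$
and $u_0\ge\gamma-\e$ on an interval of length $\ell$, then
$\liminf_{t\to\infty}u\ge\gamma$ locally uniformly.
\end{lemma}

\begin{proof}
For small $\e$ we have $f>0$ on $[\gamma-\e,\gamma)$ and $F<F(\gamma-\e)$ on
$[m,\gamma-\e)$. The even steady state with maximum $\gamma-\e$ reaches $m$ at
some points $\pm\ell/2$. Extended by $m$, it is a subsolution. The solution
starting from it increases to a steady state $\phi$ with $m<\phi\le\gamma$.
Sliding the subsolution gives $\phi\ge\gamma-\e$. So $\phi$ is concave, and
$\phi\equiv\gamma$.
\end{proof}

Let $J=[p,q]$ be balanced and satisfy the standing hypotheses. We denote by
$X$ the set of measurable $\vp:\R\to[p,\bar q]$ from which, if $f(q)>0$, we
remove those with $S_t\vp\to\bar q$ locally uniformly. The set $X$ is invariant
under $S_t$ and under translations. By Lemma \ref{le:inv} and \eqref{local}, it
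is closed under locally uniform convergence.

\begin{lemma}\label{le:X}
If $\vp_j\in X$ and $t_j\to\infty$, every locally uniform limit of
$S_{t_j}\vp_j$ lies in $\cA(J)$. In particular, $\sup_xS_t\vp\le q+o(1)$ as
$t\to\infty$, uniformly in $\vp\in X$, and an entire solution whose orbit lies
in $X$ takes values in $J$.
\end{lemma}

\begin{proof}
The limit lies on an entire solution $U$ whose translates, and their limits,
stay in $X$. Suppose $s=\sup U>q$. Then $F<F(s)$ on $[p,s)$. Some limit of
translates of $U$ attains the value $s$, so by Lemma \ref{le:modica} it is a
steady state $\phi\in X$. If $s=\bar q$, then $\phi\equiv\bar q\notin X$. If
$s<\bar q$, then $f(s)>0$ and the relation $\phi'^2=2(F(s)-F(\phi))$ forces
$\phi$ to leave $[p,s]$. Both are impossible.
\end{proof}

\subsection{Stability properties of the waves}

\begin{lemma}\label{le:FM}
In case \emph{(A2)}, let $\beta_-$ and $\beta_+$ be the least and greatest zeros
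of $f$ in $(0,q)$. Let $\vp\in C(\R;J)$ satisfy, at each of the ends
$\pm\infty$, either $\limsup\vp<\beta_-$ or $\liminf\vp>\beta_+$. Then $S_t\vp$
converges uniformly. The limit is a shift of $\Phi^+$ or $\Phi^-$ if the two
ends are of different kinds. It is $0$ if both are of the first kind, and $q$
if both are of the second.
\end{lemma}

\begin{proof}
The first case is \cite[Theorem 3.1]{FM}. If both ends are of the first kind,
comparison with that case gives $S_t\vp\le w+o(1)$ uniformly, where
$w=\min\{\Phi^+(\cdot+R),\Phi^-(\cdot-R)\}$ for some $R$. As $w$ is a
supersolution, $S_tw$ decreases uniformly to a steady state in $J$ that
vanishes at $\pm\infty$. This can only be $0$. By the stability of $0$,
$S_t\vp\to0$ uniformly. The last case is symmetric.
\end{proof}

Let $\cL_i=\partial_x^2+f'(\Phi_i)$ be the linearization at a wave. Its
essential spectrum is negative. The function $\Phi_i'$ lies in its kernel and
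has no zero in case (A2) and one zero in case (A1). Hence its only nonnegative
eigenvalues $\lambda_j$ are $0$ and, in case (A1), one eigenvalue $\lambda>0$
with a positive even eigenfunction $\psi$. The $L^2$-normalized eigenfunctions
$\psi_j$ decay exponentially. For some $C_0,\nu_0>0$ and all bounded uniformly
continuous $w$ (see \cite[Sections 1.5 and 5.4]{He}),
\begin{equation}\label{spec}
\Big\|e^{t\cL_i}w-\sum_je^{\lambda_jt}\langle w,\psi_j\rangle\psi_j\Big\|
\le C_0e^{-\nu_0t}\|w\|\qquad(t\ge0).
\end{equation}
The sum has one or two terms. We set $K=1+\sum_j\|\psi_j\|$.

\section{Approximation of entire solutions by multiwaves}\label{s:approx}

By a \emph{step function} we mean a function with values in $\{0,\bar q\}$ and
finitely many jumps. The point of the next lemma is that the number of jumps
does not depend on $T$.

\begin{lemma}\label{le:interp}
Let $\vp$ be continuous with $0<\vp<\bar q$, and let $T>0$ and
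$x_1<\dots<x_n$. There is a step function $\zeta$ with at most $2n$ jumps such
that $S_T\zeta\le S_T\vp$ on $\R$, with equality at $x_1,\dots,x_n$.
\end{lemma}

\begin{proof}
Let $k=2n$, $y_1<\dots<y_k$, and $\Delta=\{\xi\in\R^k:\xi_1<\dots<\xi_k\}$.
For $\xi\in\Delta$, let $\zeta_\xi$ be the step function that vanishes near
$-\infty$ and jumps at the $\xi_i$. Define
\[
\Psi_t(\xi)=\big(S_t\zeta_\xi(y_i)-S_t\vp(y_i)\big)_{i=1}^k .
\]
For $0<t_0<T$, the zeros $(\xi,t)$ of this map form a compact subset of
$\Delta\times[t_0,T]$. Otherwise two jumps merge, or one escapes to infinity,
along a sequence of zeros. By \eqref{local} we then get a step function
$\zeta$ with fewer than $k$ jumps such that $S_t\zeta-S_t\vp$ has $k$ zeros.
But $\zeta-\vp$ changes sign exactly at the jumps, and this contradicts Lemma
\ref{le:zero}. So $\deg(\Psi_t,\Delta,0)$ is independent of $t>0$.

Choose $h>0$ so that the intervals $[y_i-h,y_i+h]$ are disjoint. If $t$ is
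small and $\zeta_\xi$ has no jump in $(y_i-h,y_i+h)$, then by \eqref{local} the
$i$th component of $\Psi_t(\xi)$ has the sign of $\zeta_\xi(y_i)-\vp(y_i)$.
Thus all zeros of $\Psi_t$ lie in the box $\prod_i(y_i-h,y_i+h)$, and the $i$th
component has opposite signs on the faces $\xi_i=y_i\pm h$. The degree is
therefore $\pm1$, and $\Psi_T$ has a zero $\xi$.

Apply this with $y_{2i-1}=x_i$ and $y_{2i}=x_i+\e$. By the remark after Lemma
\ref{le:zero}, $S_T\zeta_\xi<S_T\vp$ outside the intervals $[x_i,x_i+\e]$. Let
$\e\to0$ along a sequence for which $\xi$ converges in $[-\infty,\infty]^k$.
\end{proof}

We next use the energy $E(\vp)=\int_\R(\frac12\vp'^2-F(\vp))\,dx$. Both terms
are nonnegative if $\vp$ takes values in $J$.

\begin{lemma}\label{le:energy}
Let $V$ be an entire solution with values in $J$ such that
$\sup_tE(V(t))<\infty$ and $V_t\in L^2(\R^2)$. As $t\to-\infty$, and also as
$t\to\infty$, either \eqref{multi} holds for some type or $V(t)$ converges
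uniformly to a constant steady state in $\{0,q\}$.
\end{lemma}

\begin{proof}
Every limit of $V(\cdot+x_j,\cdot+t_j)$ with $|t_j|\to\infty$ is a steady state
$\phi$ of finite energy. The constant $\frac12\phi'^2+F(\phi)$ must then be
zero. So $\phi$ is a shift of a wave or a constant steady state in $\{0,q\}$.

Consequently, for large $|t|$, the function $V(t)$ is $C^1$-close to a shift of
a wave on a long interval around each point where it equals $q/2$. Each such
wave carries a fixed amount of energy, so their number is bounded, and their
mutual distances tend to infinity. Far from all of them, $V(t)$ is close to $0$
or to $q$. Hence $V(t)$ is uniformly close to a constant or to some $\Gamma_a$
with a large gap. By continuity in $t$, the type does not change for large $|t|$.
\end{proof}

\begin{lemma}\label{le:dense0}
The functions $V(0)$, where $V$ is a multiwave with values in $J$, are dense in
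$\cA(J)$. In case \emph{(A1)}, those lying in $\cB(0)$ are already dense.
\end{lemma}

\begin{proof}
Let $U$ be an entire solution with values in $J$. Since $0$ is a limit of shifts
of a wave, we may assume $U>0$.

We first lower $U$ slightly. Given $\e\in(0,1)$, choose $\theta_T\in(0,1)$ such
that $S_T(\theta_TU(-T))$ equals $(1-\e)U(0,0)$ at $x=0$. Letting $T\to\infty$,
we obtain an entire solution $U^\e$ with $0<U^\e<U$ and
$U^\e(0,0)=(1-\e)U(0,0)$. By the strong comparison principle, $U^\e\to U$
locally uniformly as $\e\to0$.

Fix $\e$ and points $x_1<\dots<x_n$. Lemma \ref{le:interp} with $\vp=U^\e(-T)$
gives step functions $\zeta_T$ with at most $2n$ jumps. Since $S_t\zeta_T\le q$
for $t\ge T$, they belong to $X$. Along a sequence $T\to\infty$, the solutions
$S_{T+t}\zeta_T$ converge to an entire solution $V$, which takes values in $J$
by Lemma \ref{le:X}. Moreover,
\[
V(0)\le U^\e(0),\qquad V(x_i,0)=U^\e(x_i,0)\quad(i=1,\dots,n).
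\]
The elements of $\cA(J)$ have a common Lipschitz constant. So $V(0)$ is as close
to $U^\e(0)$ as we wish if the $x_i$ form a fine grid in a long interval.

We check the hypotheses of Lemma \ref{le:energy}. The functions
$S_1\zeta_T-\zeta_T$ and $(S_1\zeta_T)'$ have Gaussian decay in the distance to
the jumps. In case (A1), the intervals on which $\zeta_T=\bar q$ have bounded
length by Lemma \ref{le:inv}. Hence $|E(S_1\zeta_T)|\le Cn$ with $C$ independent
of $T$, and $u(t)=S_t\zeta_T$ satisfies
\begin{equation}\label{diss}
E(u(t))+\int_1^t\!\!\int_\R u_t^2\le Cn\qquad(t\ge1).
\end{equation}
For $t$ larger than a constant independent of $T$, every interval of length one
contributes nonnegatively to $E(u(t))$. Indeed, an interval with a negative
contribution contains a point where $u>q$. A sequence of such intervals with
$t\to\infty$ would, by Lemmas \ref{le:X} and \ref{le:modica}, produce a shift of
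$\Phi$ in the limit. But $\Phi$ has positive energy on every interval. We can
therefore restrict \eqref{diss} to bounded intervals and pass to the limit. This
gives $E(V(t))\le Cn$ and $V_t\in L^2(\R^2)$. As $0<V(x_1,0)<q$, Lemma
\ref{le:energy} shows that $V$ is a multiwave.

Finally, suppose that (A1) holds and $V(0)\notin\cB(0)$. Then \eqref{multi} holds
as $t\to\infty$ too. With $y(t)=a_1(t)$, we have
$V(\cdot+y(t),\cdot+t)\to\Phi$, and $y(t+\tau)-y(t)\to0$ for each $\tau$. Since
$V<U\le q=\Phi(0)$ for $t\ge0$, strong comparison gives
$U(\cdot+y(t),\cdot+t)\to\Phi$ as well. Thus
\[
0<m(t):=\min_{|x-y(t)|\le1}(U-V)(x,t)\to0 .
\]
Take a continuous $w\not\equiv0$ with $0\le w\le\mathbf 1_{[-1,1]}$. By
\eqref{spec}, $e^{\tau\cL_1}w>3$ on $[-2,2]$ for some $\tau$. The coefficient of
the linear equation for $U-V$, translated by $(y(t),t)$, converges boundedly and
locally uniformly to $f'(\Phi)$. By comparison, $m(t+\tau)\ge2m(t)$ for all large
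$t$, a contradiction.
\end{proof}

\section{Solutions near concatenations of waves}\label{s:near}

In this section, constants are chosen to serve all types with at most $n_0$
waves, where $n_0$ is arbitrary but fixed. All functions are uniformly continuous.

\subsection{Some general lemmas}

Suppose that $\gap(a')$ is large and $\|\vp-\Gamma_{a'}\|$ is small. Near $a'$,
the derivative of the map
$a\mapsto(\langle\vp-\Gamma_a,\Phi_i'(\cdot-a_i)\rangle)_i$ is close to a positive
multiple of the identity. Hence there is a unique decomposition
\[
\vp=\Gamma_a+r,\qquad\langle r,\Phi_i'(\cdot-a_i)\rangle=0\quad(i=1,\dots,n),
\]
with $r$ small. It depends continuously on $\vp$, and
\begin{equation}\label{mod}
|a-a'|\le C\max_i|\langle\vp-\Gamma_{a'},\Phi_i'(\cdot-a'_i)\rangle| .
\end{equation}
In case (A1) we put $b_i=\langle r,\psi(\cdot-a_i)\rangle$ and $k=2n$. In case (A2)
we put $k=n$, and everything involving $b$, $\lambda$ or the seed parameter
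$\theta$ is to be omitted. The \emph{coordinates} of $\vp$ are
$\pi(\vp)=(a,b)\in\R^k$. Let
\[
\cN(\delta)=\{\vp:\ \|r\|\le\delta,\ \gap(a)\ge1/\delta\}.
\]
By \eqref{local} and \eqref{dec}, a solution staying in $\cN(\delta)$, with
$\delta$ small, satisfies
\begin{equation}\label{speed}
|a(t)-a(s)|\le1+|t-s| .
\end{equation}

Let $P_aw\in\R^k$ be the list of the pairings $\langle w,\psi_j(\cdot-a_i)\rangle$,
for all $i$ and all eigenfunctions of $\cL_i$ in \eqref{spec}. Let $\Lambda\ge0$ be
the diagonal matrix of the corresponding eigenvalues. If two functions have the
same coordinates $(a,b)$, their difference lies in the kernel of $P_a$.

In the next two lemmas, $u$ and $v$ are solutions, $d=u-v$, and $P(t)=P_{a(t)}$,
where $a(t)$ are the positions of $v(t)$.

\begin{lemma}\label{le:step}
For each $\e>0$ and each sufficiently large $\tau$ there is $\delta>0$ such that
$v(0)\in\cN(\delta)$ and $\|d(0)\|\le\delta$ imply
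\begin{align}
|P(t)d(t)-e^{\Lambda t}P(0)d(0)|&\le\e\|d(0)\|&&(0\le t\le2\tau),\label{h1}\\
\|d(t)\|&\le K|P(t)d(t)|+\e\|d(0)\|&&(\tau\le t\le2\tau).\label{h2}
\end{align}
\end{lemma}

\begin{proof}
Take $\tau$ with $C_0e^{-\nu_0\tau}\le\e/2$, write $a=a(0)$, and let $\delta\to0$.
For $t\le2\tau$, both $u(t)$ and $v(t)$ are $o(1)$-close to $\Gamma_a$, and
$a(t)=a+o(1)$. So the coefficient in $d_t=d_{xx}+cd$ is $o(1)$-close to
$f'(\Phi_i(\cdot-a_i))$ within distance $1/(4\delta)$ of the cell $I_i$. By
Duhamel's formula and the Gaussian bound,
$d(t)=e^{t\cL_i}d(0)+o(\|d(0)\|)$ uniformly on $I_i$, with $\cL_i$ centered at
$a_i$. Pairing with the eigenfunctions gives \eqref{h1} with the error
$o(\|d(0)\|)$. Together with \eqref{spec}, this gives \eqref{h2}.
\end{proof}

\begin{lemma}\label{le:shadow}
For each $\kappa>0$ there are $\delta,\nu>0$ and $C\ge1$ such that the following
holds whenever $T\ge0$ and $v(t)\in\cN(\delta)$ on $[0,T]$.
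\begin{itemize}
\item[(i)] If $\|d(t)\|\le\delta$ on $[0,T]$ and $P(T)d(T)=0$, then
\[
|P(0)d(0)|\le\kappa\|d(0)\|,\qquad
\|d(t)\|\le Ce^{-\nu t}\|d(0)\|\quad(0\le t\le T).
\]
\item[(ii)] Let $Q\subset\R^k$ be a compact box and $d_z$, $z\in Q$, a continuous
family with $\|d_z\|<\delta/C$. Suppose that $|P(0)d_z|>\kappa\|d_z\|$ on
$\partial Q$ and that $z\mapsto P(0)d_z$ has nonzero degree at $0$. Then for some
$z\in Q$,
\[
\|S_t(v(0)+d_z)-v(t)\|\le\delta e^{-\nu t}\qquad(0\le t\le T).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Use Lemma \ref{le:step} with $\e=\min\{\kappa/2,1/(4K)\}$.

(i) If $T<\tau$, this follows from \eqref{h1} and \eqref{local}. Otherwise, divide
$[0,T]$ by points $t_m$ into steps with lengths in $[\tau,2\tau]$. Put
$D_m=\|d(t_m)\|$ and $p_m=|P(t_m)d(t_m)|$. Then
\[
p_m\le p_{m+1}+\e D_m,\qquad D_{m+1}\le Kp_{m+1}+\e D_m .
\]
If $p_{m+1}\le2\e D_{m+1}$, these inequalities give
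$D_{m+1}\le2\e D_m\le D_m/2$ and then $p_m\le2\e D_m$. Backward induction from $T$
proves both statements, with \eqref{local} used between the $t_m$.

(ii) Put $d_z(t)=S_t(v(0)+d_z)-v(t)$. Let $O$ be the relatively open set of all
$(z,s)\in\operatorname{int}Q\times[0,T]$ with $\|d_z(t)\|<\delta$ on $[0,s]$. By (i),
every zero of $(z,s)\mapsto P(s)d_z(s)$ in $\overline O$ lies in $O$. So the degree
on the slices of $O$ does not depend on $s$. There is thus a zero with $s=T$, and
(i) applies to it.
\end{proof}

The next lemma says that waves attract each other.

\begin{lemma}\label{le:attract}
If $\delta$ is small, then for every $L$ there is $T(L)$ with the following
property. A solution with values in $[0,\bar q]$ that stays in $\cN(\delta)$ on
$[0,T(L)]$ has $\gap(a(0))>L$.
\end{lemma}

\begin{proof}
Otherwise, take a sequence of counterexamples, translate the closest pair of
waves to the origin, and pass to the limit using \eqref{speed}. After a time
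shift, we obtain a solution $v$ with values in $[0,\bar q]$ that stays in
$\cN(\delta)$ for all $t\ge0$, for a type with at least two waves. In case (A2),
this contradicts Lemma \ref{le:FM}.

In case (A1), we first replace $v(0)$ by a compactly supported function. Choose two
continuous functions supported in $[-1,1]$ and dual to the two eigenfunctions in
\eqref{spec}. Let $w_1,\dots,w_k$ be their translates to the points $a_i(0)$. Let
$\chi$ be a compactly supported cutoff equal to $1$ on a sufficiently long
interval, and put
\[
d_z=(\chi-1)v(0)+\sum_jz_jw_j,\qquad|z|\le\delta .
\]
For small $\delta$ we have $v(0)+d_z\ge0$, $\|d_z\|\le C_1\delta$ and
$|P(0)d_z-z|\le\delta/2$, with $C_1$ independent of $\delta$. So Lemma
\ref{le:shadow}(ii) applies with $\kappa=1/(3C_1)$ for every $T$, if $\delta$ is
small. Letting $T\to\infty$, we find a solution $u\ge0$ with $u(0)$ supported in
some $[-R,R]$ and $\|u(t)-v(t)\|\to0$.

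Comparison of $u$ with its reflections shows that $u(t)$ is monotone on
$(-\infty,-R]$ and on $[R,\infty)$. Hence the positions of $v(t)$ stay bounded. By
\cite{GS1}, $\omega(v)$ contains a steady state, and it has at least two humps.
Near $\pm\infty$ this steady state stays close to the saddle $0$, so it tends to $0$
and is a shift of $\Phi$. This is a contradiction.
\end{proof}

\subsection{Multiwaves with prescribed coordinates}

Given constants $\delta_*,b_*>0$ and $L_*>L\ge1/\delta_*$, let
$\cN_*=\{\|r\|\le\delta_*,\ \gap(a)\ge L\}$. We call $z=(a,b)$ \emph{admissible} if
$\gap(a)\ge L_*$ and $|b|\le b_*$.

\begin{lemma}\label{le:W}
The constants can be chosen so that the following statements hold.
\begin{itemize}
\item[(i)] For each admissible $z$ there is exactly one entire solution $W_z$ with
$W_z(t)\in\cN_*$ for $t\le0$ and $\pi(W_z(0))=z$. It is a multiwave.
\item[(ii)] Let $z^j$ be admissible. Suppose that its waves form consecutive groups
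whose mutual distances tend to infinity, and that the coordinates of the $i$th
group, translated by $-y^j_i$, converge to $z_i$. Then
\[
\big\|W_{z^j}(0)-[W_{z_1}(0),W_{z_2}(0),\dots]_{y^j}\big\|\to0 .
\]
In particular, $z\mapsto W_z(0)$ is continuous in the supremum norm.
\item[(iii)] For a single wave, $g_\theta=W_{(0,b_*\theta)}(0)$ is a seed.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Uniqueness.} Let $u,v$ be two such solutions and $d=u-v$. Then
$\|d(0)\|\le2\delta_*$ and $P(0)d(0)=0$. Take $\delta$ from Lemma \ref{le:shadow} with
$\kappa=1/(2K)$, then a small $\delta'\le\delta$, and let $\delta_*$ be much smaller
than $\delta'$. If $\|d(t)\|=\delta'$ for some $t<0$, consider the largest such $t$.
With $a',a$ the positions of $u(t),v(t)$,
\[
d(t)=\Gamma_{a'}-\Gamma_a+O(\delta_*)
=-\sum_i(a_i'-a_i)\Phi_i'(\cdot-a_i)+o(\delta').
\]
Hence $|P(t)d(t)|>\kappa\|d(t)\|$, contrary to Lemma \ref{le:shadow}(i) on $[t,0]$.
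So $\|d\|<\delta'$ for all $t\le0$. The same lemma gives
$\|d(0)\|\le Ce^{-\nu T}\delta'$ for every $T$, and $u\equiv v$.

\emph{An estimate of the remainder.} Let $u(0)=\Gamma_a+r(0)\in\cN_*$. Apply Lemma
\ref{le:step} with $v(t)=S_t\Gamma_a$, a small $\e$, and $\tau$ such that
$e^{\lambda\tau}\ge2$. By \eqref{dec}, $\|v(t)-\Gamma_a\|\le\mu(\gap(a))$ for
$t\le2\tau$, where $\mu(s)\searrow0$ as $s\to\infty$. Put
$\mathcal E=\e\|r(0)\|+\mu(\gap(a))$. The components of $P(0)d(0)$ belonging to the
eigenvalue $0$ vanish. So \eqref{h1} and \eqref{mod} show that the positions of
$u(t)$ are $a+O(\mathcal E)$, and that its remainder is $r(t)=d(t)+O(\mathcal E)$.
Now \eqref{h1} and \eqref{h2} give
\begin{equation}\label{rb}
\begin{aligned}
|b(t)-e^{\lambda t}b(0)|&\le C\mathcal E&&(0\le t\le2\tau),\\
\|r(t)\|&\le K|b(t)|+C\mathcal E&&(\tau\le t\le2\tau),
\end{aligned}
\end{equation}
with $C$ independent of $\e$ and $\tau$. Also
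$\|r(t)\|\le e^{2M\tau}\|r(0)\|+C\mathcal E$ for $t\le2\tau$.

We use the initial data
$\Gamma_{a,\theta}=[(1+\theta_1)\Phi_1,\dots,(1+\theta_n)\Phi_n]_a$, where
$\gap(a)>L/2$ and $|\theta|<\theta_0$. Here $\theta_0$ is a small constant, fixed
before $\delta_*$, so that these functions take values in $[0,\bar q]$. Since $\Phi$
is even, as $\gap(a)\to\infty$ they satisfy
\begin{equation}\label{init}
\pi(\Gamma_{a,\theta})=(a,\langle\Phi,\psi\rangle\theta)+o(1)|\theta|,\qquad
\|r\|=(q+o(1))|\theta| .
\end{equation}
In particular $\|r\|\le K_0|b|$ for a fixed $K_0$.

Suppose $S_t\Gamma_{a,\theta}\in\cN_*$ on $[0,T]$. Divide $[0,T]$ into steps with
lengths in $[\tau,2\tau]$; if $T<\tau$, use only the point $0$. Let $B$ and $R$ be the
maxima of $|b|$ and $\|r\|$ over the division points. By \eqref{rb},
\[
B\le|b(T)|+2C(\e R+\mu(L)),\qquad R\le(K+K_0)B+C(\e R+\mu(L)).
\]
If $\e$ was chosen small enough, we conclude that
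\begin{equation}\label{apriori}
\sup_{[0,T]}\|r(t)\|\le C_*\big(|b(T)|+\mu(L)\big),
\end{equation}
with $C_*$ independent of $T$, $L$ and $\delta_*$.

\emph{Existence.} Fix $\delta_*$ small enough for the above and for Lemma
\ref{le:attract}. Then choose $L\ge1/\delta_*$ with $C_*\mu(L)<\delta_*/2$, then $b_*$
much smaller than $\delta_*/C_*$, and finally $L_*>L+2(1+T(L))$. Let $z$ be
admissible and consider the problem
\begin{equation}\label{bvp}
S_t\Gamma_{a,\theta}\in\cN_*\quad(0\le t\le T),\qquad\pi(S_T\Gamma_{a,\theta})=z .
\end{equation}
By \eqref{apriori}, every solution has $\|r(t)\|<\delta_*$ on $[0,T]$. It also has
$\gap(a(t))>L$. This follows from Lemma \ref{le:attract} if $T-t\ge T(L)$, and from
\eqref{speed} otherwise. So it stays in the interior of $\cN_*$.

Let $O$ be the open set of triples $(a,\theta,T)$ for which $S_t\Gamma_{a,\theta}$
stays in the interior of $\cN_*$ on $[0,T]$. By what was just shown, and by
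\eqref{speed} and \eqref{init}, the solutions of \eqref{bvp} with $T$ in a compact
interval form a compact subset of $O$. Hence the degree of
$(a,\theta)\mapsto\pi(S_T\Gamma_{a,\theta})$ at $z$, taken on the slices of $O$, does
not depend on $T$. At $T=0$ it equals $1$ by \eqref{init}. So \eqref{bvp} is solvable
for every $T$. We shift the time $T$ to $0$ and let $T\to\infty$. In view of
\eqref{speed}, a limit is the required solution $W_z$.

By Lemma \ref{le:attract}, the gap of $W_z(t)$ tends to infinity as $t\to-\infty$. Let
$B,R$ now denote the upper limits of $|b(t)|$ and $\|r(t)\|$ as $t\to-\infty$. By
\eqref{rb}, $B\le B/2+C\e R$ and $R\le KB+C\e R$. So $R=0$, and $W_z$ is a multiwave.

\emph{Proof of} (ii). Consider a limit of $W_{z^j}(\cdot+x_j,\cdot)$, for arbitrary
$x_j$. If $x_j-y_i^j$ is bounded, then by \eqref{speed} the limit stays, for $t\le0$,
in the set $\cN_*$ of the $i$th group. By uniqueness it is the corresponding
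translate of $W_{z_i}$. If $|x_j-y_i^j|\to\infty$ for all $i$, the limit stays within
$\delta_*$ of the relevant stable constant for $t\le0$, so it equals that constant.
This proves the uniform convergence.

\emph{Proof of} (iii). By uniqueness, $g_0$ is the wave itself. In case (A1), the
solution of \eqref{bvp} starts from a multiple of $\Phi(\cdot-a)$. It is even about
$a$, so $a=0$, and it lies on one side of $\Phi$. Hence $W_{(0,b)}(0)-\Phi$ is even
and of one sign. Its pairing with $\psi$ is $b$.
\end{proof}

If $V$ is any multiwave and $s$ is large, then $z=\pi(V(-s))$ is admissible, and
uniqueness gives $V(-s)=W_z(0)$.

\subsection{Proofs of the key propositions}

\begin{proof}[Proof of Proposition \ref{pr:dense}]
A multiwave with $V(0)\in\cB(0)$ takes values in $J$, by Lemma \ref{le:X}. For the
density, it suffices to approximate a multiwave $V^0$ as in Lemma \ref{le:dense0}.
If it has $n$ waves, take $n_0=2n+4$ and write $V^0(-s)=W_{z_0}(0)$.

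We extend $z_0$, depending on a large number $R$. In case (A2), add a wave at $-R/2$
and a wave at $R/2$ as needed, so that the list begins and ends at the constant $0$.
In both cases, then adjoin the mirror image of the whole configuration about $x=R$,
with the same values $b_i$. The resulting $z$ is admissible. Put $V(t)=W_z(t+s)$.

By Lemma \ref{le:W}(ii), $V(0)\to V^0(0)$ locally uniformly as $R\to\infty$. By
uniqueness, $V$ is even about $R$. Its two middle waves are mirror images of each
other, they are separated by the constant $0$, and their distance tends to infinity
as $t\to-\infty$. Hence $\alpha(V)=\{0\}$.

In case (A2), $V(0)\in\cB(0)$ by Lemma \ref{le:FM}. In case (A1), $W_z(0)$ is
uniformly close to a concatenation of $V^0(-s)\in\cB(0)$ and its mirror image. By
\eqref{dec}, it lies in $\cB(0)$ for large $R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:glue}]
We first consider a single seed in case (A1). We claim that for each small
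$\sigma>0$ and all large $t_1$ there are $\theta_-<0<\theta_+$ such that the even
functions $h_\theta=S_{t_1}g_\theta-\Phi$ satisfy
\begin{equation}\label{seed}
\|h_\theta\|\le2\sigma\quad(\theta_-\le\theta\le\theta_+),\qquad
\pm\langle h_{\theta_\pm},\psi\rangle\ge\frac{\sigma}{3K}.
\end{equation}
Choose $t_0$ with $\|S_tg_0-\Phi\|\le\sigma^2$ for $t\ge t_0$. The function
$d(t)=S_tg_\theta-S_tg_0$ is even and has the sign of $\theta$. While $t\ge t_0$ and
$\|d\|\le\sigma$, the coefficient of its equation is within $\lambda/2$ of $f'(\Phi)$.
Therefore
\begin{equation}\label{grow}
\frac{d}{dt}|\langle d,\psi\rangle|\ge\frac\lambda2|\langle d,\psi\rangle| .
\end{equation}
So for $\theta\ne0$, the norm $\|d(t)\|$ exceeds $\sigma$ at some $t\ge t_0$. Let
$\theta_\pm$ be the values of each sign closest to $0$ for which
$\max_{[t_0,t_1]}\|d\|=\sigma$. They exist for large $t_1$ and tend to $0$ as
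$t_1\to\infty$. Take $\tau$ from Lemma \ref{le:step} with $\e=1/2$. For large $t_1$ and
$\theta=\theta_\pm$, the maximum is attained at some $t^*\ge t_0+\tau$. By \eqref{h2}
on $[t^*-\tau,t^*]$ and evenness,
$\sigma\le K|\langle d(t^*),\psi\rangle|+\sigma/2$. With \eqref{grow}, this proves
\eqref{seed}.

Given $\sigma$, fix $t_1$ so large that $\|S_{t_1}\eta-\gamma\|\le\sigma^2$ and that the
functions $h^i_\theta=S_{t_1}g^i_\theta-\Phi_i$ satisfy \eqref{seed} in case (A1), or
$\|h^i\|\le\sigma^2$ in case (A2). For large $T$, put $v(t)=V(t+t_1-T)$ and let $a^*$ be
the positions of $v(0)$. Define
\[
d_z=S_{t_1}\vp_{a^*+y,\theta}-v(0),\qquad
z=(y,\theta)\in Q=[-\sigma,\sigma]^n\times\prod_i[\theta^i_-,\theta^i_+].
\]
In case (A2), take $\theta=0$ and $Q=[-\sigma,\sigma]^n$. Let $T\to\infty$, so that
$\gap(\hat a^*)\to\infty$. By \eqref{dec}, \eqref{multi} and \eqref{fam}, we have
$|d_z|\le\sigma^2+o(1)$ on the cell of the origin. On the cell of $a_i^*$,
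\[
d_z(a_i^*+x)=\Phi_i(x-y_i)-\Phi_i(x)+h^i_{\theta_i}(x-y_i)+o(1).
\]
Hence $\|d_z\|\le C_1\sigma$ for large $T$, and the components of $P(0)d_z$ are
\[
-y_i\|\Phi_i'\|_{L^2}+O(\sigma^2)\qquad\text{and}\qquad
\langle h^i_{\theta_i},\psi\rangle+O(\sigma^2).
\]
On each pair of opposite faces of $Q$, the corresponding component has opposite
signs and modulus at least $c_1\sigma$. The constants $c_1,C_1>0$ do not depend on
$\sigma$. So the degree is $\pm1$, and $|P(0)d_z|>\kappa\|d_z\|$ on $\partial Q$ with
$\kappa=c_1/(2C_1)$.

Take $\delta,\nu,C$ from Lemma \ref{le:shadow} for this $\kappa$. Choose $\sigma$ with
$C_1\sigma<\delta/C$, and $s$ with $V(t)\in\cN(\delta)$ for $t\le-s$. Lemma
\ref{le:shadow}(ii) on $[0,T-t_1-s]$ gives $(y,\theta)\in Q$ with
\[
\|S_{T-s}\vp_{a^*+y,\theta}-V(-s)\|\le\delta e^{-\nu(T-t_1-s)} .
\]
As $s$ and $t_1$ are independent of $T$, the conclusion follows from \eqref{local}.
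\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\subsection{Maximal $\omega$-limit sets}

\begin{proof}[Proof of Theorem \ref{thm:1}(i)]
Let $p=\gamma_1<\dots<\gamma_l\le q$ be the zeros of $f$ at which $F$ attains its
maximum over $J$. By Lemma \ref{le:modica}, an entire solution in $J$ that takes a
value $\gamma_i$ is constant. So $\cA(J)$ is the union of the sets $\cA(J')$ over the
loop intervals $J'$ into which the $\gamma_i$ cut $J$. By Proposition \ref{pr:dense},
there are multiwaves $V_j$ such that each point of $\cA(J)$ is the limit of a
subsequence of $V_j(0)$, and each $V_j$ satisfies $\alpha(V_j)=\{\gamma_i\}$ and
$V_j(0)\in\cB(\gamma_i)$ for some $i$.

Let $Y_i$ be the set of $\eta\in\cB(\gamma_i)$ with values in $[p,\bar q]$ and
$\eta(\pm\infty)=\gamma_i$. Suppose that $\eta\in Y_i$ and that $V$ is a multiwave with
$\alpha(V)=\{\gamma_i\}$ and $V(0)\in\cB(\gamma_{i'})$. Apply Proposition \ref{pr:glue}
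with $\vp_{a,\theta}$ equal to the concatenation in \eqref{fam}. As seeds, use the
waves themselves in case (A2), and $(1+\theta_0\theta)\Phi$ in case (A1), in the
normalization of Section \ref{s:key}. For large $T$ we obtain $\tilde\eta\in Y_{i'}$
that equals $\eta$ on any prescribed bounded interval, with $\|S_T\tilde\eta-V(0)\|$
as small as we wish.

In particular, we can pass from $Y_i$ to $Y_{i\pm1}$ without changing $\eta$ on a given
bounded interval. To do so, take $V=W_z$ with two waves at symmetric positions, the
constant $\gamma_i$ between them and $\gamma_{i\pm1}$ outside. This multiwave is even,
so $\alpha(V)=\{\gamma_i\}$, and $V(0)\in\cB(\gamma_{i\pm1})$ by Lemma \ref{le:FM}.

Starting from $\eta_0\equiv\gamma_1$, we thus find $\eta_j\in\bigcup_iY_i$, times
$T_j\ge j$, and radii $R_j\nearrow\infty$ such that
\begin{equation}\label{induct}
\eta_{j+1}=\eta_j\text{ on }[-R_j,R_j],\qquad\|S_{T_j}\eta_j-V_j(0)\|<1/j .
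\end{equation}
We choose $R_j$ after $T_j$, so large that changing $\eta_j$ outside $[-R_j,R_j]$,
within the range $[p,\bar q]$, changes $S_{T_j}\eta_j$ by less than $1/j$ on $[-j,j]$.
Then $u_0=\lim\eta_j$ satisfies $|S_{T_j}u_0-V_j(0)|<2/j$ on $[-j,j]$. Hence
$\omega(u)\supset\cA(J)$.

As $X$ is closed, $u_0\in X$. Lemma \ref{le:X} gives $\omega(u)\subset\cA(J)$. It also
shows that after some time $u$ takes values where $f$ was not modified. A time shift
of $u$ is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}(ii)]
Since $\omega(u)$ is connected, the closure of the set of values of its elements is
an interval $[m_-,m_+]$. We may assume $m_-<m_+$. Let $c_-$, $c$ and $c_+$ be the
maxima of $F$ on $(-\infty,m_-]$, $[m_-,m_+]$ and $[m_+,\infty)$. They exist by (D).

We claim that $c_\pm\ge c$. Suppose that $c_+<c$; the other case is symmetric. Let
$\gamma\in[m_-,m_+)$ be the largest point with $F(\gamma)=c$, so that $F<c$ on
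$(\gamma,\infty)$. Some limit $U$ of translates of entire solutions in $\omega(u)$
satisfies $U(0,0)=\gamma$. By Lemma \ref{le:modica}, $U$ is a steady state with
$U_x(0,0)=0$. If $f(\gamma)\ne0$, then $f(\gamma)<0$ and $U$ leaves $[m_-,m_+]$, which
is impossible. So $U\equiv\gamma$. Thus, at suitable times, $u$ is arbitrarily close
to $\gamma$ on arbitrarily long intervals. Lemma \ref{le:inv}, applied to $-u$ with
the help of (D), gives $m_+\le\gamma$. This contradiction proves the claim.

Assume, say, $c\le c_-\le c_+$. Choose $p\le m_-$ with $F(p)=c_-$, and let $q\ge m_+$ be
the first point with $F(q)=c_-$. Then $F\le F(p)$ on $(-\infty,q]$, so $f(p)=0$. The
interval $[p,q]$ is balanced and contains $[m_-,m_+]$.
\end{proof}

\subsection{Mixing}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Choose multiwaves $V_1,V_2$ as in Proposition \ref{pr:dense} with $V_i(0)\in O_i$, and
let $n_0$ be their total number of waves. For a large $s$, write
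$\eta=V_1(-s)=W_{z_1}(0)$. We apply Proposition \ref{pr:glue} with $V=V_2$ and
$\vp_{a,\theta}=W_z(0)$. Here $z$ consists of the coordinates $(a_i,b_*\theta_i)$ for the
waves of $V_2$, with $z_1$ inserted after the $m$th wave. The hypotheses hold by Lemma
\ref{le:W}(ii) and (iii).

We obtain functions $\vp^T$, lying on multiwaves, such that $\vp^T\to V_1(-s)$ locally
uniformly and $\|S_T\vp^T-V_2(0)\|\to0$. For large $T$ we have $\vp^T\in\cB(0)$, and so
$\vp^T\in\cA(J)$ by Lemma \ref{le:X}. Moreover $S_s\vp^T\in O_1$ and $S_T\vp^T\in O_2$.
This proves the mixing property.

It follows that for each nonempty open $O$ and each $j$, the open sets
$\bigcup_{t\ge j}S_{-t}O$ and $\bigcup_{t\ge j}S_tO$ are dense. Their intersection over
all $j$ and over a countable base of sets $O$ is the required residual set.
\end{proof}

\subsection{Initial data with an unstable limit at infinity}

\begin{proof}[Proof of Theorem \ref{thm:3}]
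We normalize $J=[0,q]$, so that $f<0$ on $(0,\beta)$ and $f>0$ on $(\beta,\bar q)$. Let
$0<\e<\min\{\beta,q-\beta\}$. We first find seeds with values in $[\beta-\e,\beta+\e]$
that are constant near $\pm\infty$.

In case (A2), take a monotone continuous function equal to $\beta\pm\e$ near
$\pm\infty$. By Lemma \ref{le:FM}, a shift of it is a seed of $\Phi^+$. Its mirror image
is a seed of $\Phi^-$.

In case (A1), put
\[
w_\ell(x)=\beta-\e+2\e\min\{1,(\ell-|x|)_+\},\qquad\ell\ge0 .
\]
The sets $\{\ell:w_\ell\in\cB(0)\}$ and $\{\ell:w_\ell\notin X\}$ are open and disjoint.
The first contains $0$. The second contains all large $\ell$, by \eqref{local} and Lemma
\ref{le:inv}. Take $\ell$ in neither set and let $w(t)=S_tw_\ell$. For $t>0$ this
solution is even and has one critical point. By \cite[Corollary 1.2]{PP3}, a bounded
solution with finitely many critical points is quasiconvergent. With Lemma
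\ref{le:X}, this gives $\omega(w)\subset\{0,\beta,\Phi\}$.

We have $0\notin\omega(w)$, since $w(0,t)=\|w(t)\|$ and $w_\ell\notin\cB(0)$. Next, let
$\phi$ be a periodic steady state oscillating about $\beta$. As
$w(\pm\infty,t)\to0$, Lemma \ref{le:zero} bounds the number of zeros of $w(t)-\phi$ for
large $t$. This excludes $\beta\in\omega(w)$. So $w(t)\to\Phi$, and the convergence is
uniform by monotonicity in $|x|$. Thus $g_\theta=w_{\ell(1+\theta/2)}$ is a seed.

Let $Y^\e$ be the set of $\eta\in\cB(0)$ with values in $J$ that equal $\beta-\e$ outside
a compact set. With these seeds, Proposition \ref{pr:glue} gives the following.
\begin{itemize}
\item[$(*)$] Let $\eta\in Y^\e$ and let $V$ be as in Proposition \ref{pr:dense}. For
large $T$ we can change $\eta$ outside any given bounded interval, using only values in
$[\beta-\e,\beta+\e]$, to get $\tilde\eta\in Y^\e$ with $\|S_T\tilde\eta-V(0)\|$ as small
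as we wish.
\end{itemize}

(i) If $\eta\in Y^\e$ and $R$ is large, then
$\eta'=\eta+\frac\e2\min\{1,(|x|-R)_+\}$ belongs to $Y^{\e/2}$. Indeed, choose $t_0$ with
$S_{t_0}\eta\le\beta/2$. By \eqref{local}, as $R\to\infty$ we have
$S_{t_0}\eta'\le\beta/2+o(1)$ for $|x|\le R/2$, and $S_{t_0}\eta'\le\beta-\e/2+o(1)$
elsewhere. So $\sup S_{t_0}\eta'<\beta$, and $\eta'\in\cB(0)$.

Starting from $\eta_0\equiv\beta-\e$, we alternate this step with $(*)$. We obtain
$\eta_j\in Y^{2^{-j}\e}$ satisfying \eqref{induct}. The limit $u_0$ lies in
$\cV_\beta\cap X$ and satisfies $\|u_0-\beta\|\le\e$. As before, $\omega(u)=\cA(J)$. By
Lemma \ref{le:X}, $u$ takes values where $f$ was not modified for all $t$ beyond a time
independent of $\e$. Up to that time it stays in $J$, if $\e$ is small. So $u$ solves
the original equation.

(ii) The space $\cV_\beta$ is complete, and all its solutions stay in $J$. With $V_j$ as
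in the proof of Theorem \ref{thm:1}(i), consider the open set
\[
O_j=\{u_0\in\cV_\beta:\ |S_Tu_0-V_j(0)|<1/j\text{ on }[-j,j]\text{ for some }T\ge j\}.
\]
Let $u_0\in\cV_\beta$, and choose $R$ with $|u_0-\beta|\le\e$ for $|x|\ge R$. We change
$u_0$ three times in $\{|x|\ge R\}$, always using values in $[\beta-\e,\beta+\e]$. First
we make it equal to $\beta-\e$ near infinity; the result lies in $Y^\e$ by Lemma
\ref{le:FM}. Then we apply $(*)$ with $V=V_j$. Finally we make it equal to $\beta$ so far
away that, by \eqref{local}, the result lies in $O_j$. The total change is at most
$2\e$, so $O_j$ is dense. For $u_0\in\bigcap_jO_j$ we have $\omega(u)=\cA(J)$.
\end{proof}

\end{document}
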